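# A microcanonical statistical theory for the nonlinear Schrödinger equation at the threshold of collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

The exact microcanonical ensemble of a spectrally truncated nonlinear Schrödinger (NLS) equation is analyzed on a bounded domain of any dimension $d$, as the cutoff wavenumber $K$ tends to infinity at fixed energy. Below the threshold of collapse, a typical state is a ground state plus equipartitioned radiation, as mean-field theory predicts. The main results concern the mass-critical equation at the critical particle number, where no ground state exists. There the ensemble selects a single soliton at a point farthest from the boundary. Its width is asymptotic to $2R/(\min(d,2)\log K)$, where $R$ is the inradius. This state survives up to an explicit excess of particle number, which is determined with its sharp constant in every dimension. At that excess the width jumps to $K^{-1+o(1)}$.

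## 1. Introduction

Focusing wave systems in a bounded region tend to gather their intensity into one solitary wave and to shed their surplus energy as fine-scale radiation. Jordan, Turkington and Zirbel [1] explained this behavior for the NLS equation

$$i\psi_t+\Delta\psi+f(|\psi|^2)\psi=0 \tag{1}$$

on an interval. They assumed that fluctuations vanish in the microcanonical ensemble, and on that basis replaced it by a Gaussian ensemble. The mean of the Gaussian ensemble minimizes the energy at the given particle number, and its fluctuations share the remaining energy equally among the modes.

That theory does not analyze the microcanonical ensemble itself. It also requires an energy minimizer, and it stops short of the critical power $f=|\psi|^{4/d}$. At this power minimizers cease to exist once the particle number reaches a critical value $N_c$.

The aim of this paper is to determine the exact microcanonical ensemble up to and across that threshold. Let $E$ be the energy and $N^0$ the particle number. We find three regimes.

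1. For subcritical nonlinearities, and for the critical power with $N^0<N_c$, the picture of [1] holds with exponentially high probability (Theorem 1).

2. For the critical power with $N^0=N_c$ and $E>0$, the field is one soliton plus equipartitioned radiation. The distance from the soliton to the boundary tends to the inradius $R$, and its inverse width satisfies
$$\kappa\sim\frac{\min(d,2)}{2R}\log K .$$
Theorem 2 gives the corresponding law for every approach to $N_c$ from below.

3. The logarithmic law persists for $N^0=N_c+\varepsilon$ up to the excess
$$\varepsilon^*=\frac{E}{K^2}\times\begin{cases}4\log K,& d=1,\\ 2\log\log K,& d=2,\\ d/(d-2),& d\ge3.\end{cases}\tag{2}$$
Just above $\varepsilon^*$, the inverse width is $K^{1-o(1)}$ (Theorem 3).

Theorems 2 and 3 are the principal results. They show that at the threshold the coherent structure is no longer selected by minimizing the energy. A narrow soliton suppresses the radiation, which costs entropy. A wide soliton feels the boundary, which costs energy. The observed width balances these two costs.

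All the results concern the invariant measure. We make no claim about ergodicity. We do not treat supercritical powers, excesses much larger than $\varepsilon^*$, or the borderline case $\varepsilon/\varepsilon^*\to1$.

## 2. The NLS Equation and its Solitons

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, with Dirichlet boundary conditions. Functions on $\Omega$ are extended by zero. We put $b(y)=\operatorname{dist}(y,\mathbb R^d\setminus\Omega)$ and $R=\max b$. We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm, and

$$\langle u,v\rangle=\operatorname{Re}\int u\bar v,\qquad \|u\|_\kappa^2=\|\nabla u\|^2+\kappa^2\|u\|^2 .$$

The conserved energy and particle number are

$$H(\psi)=\tfrac12\|\nabla\psi\|^2-\int G(\psi),\qquad N(\psi)=\tfrac12\|\psi\|^2,$$

where $G(z)=\frac12\int_0^{|z|^2}f$. We call $f$ *subcritical* if $G\in C^2(\mathbb R^2)$ and $|D^2G(z)|\le C(1+|z|^\alpha)$ for some $0\le\alpha<4/d$. This class contains the bounded nonlinearities and the powers considered in [1]. We call $f$ *critical* if $G(z)=|z|^p/p$ with $p=2+4/d$.

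In the critical case, let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^{p-1}$ on $\mathbb R^d$, and let $N_c=N(Q)$. It is smooth and satisfies

$$Q\asymp(1+|x|)^{-(d-1)/2}e^{-|x|},\qquad |\partial^lQ|\le C_lQ .$$

For $a=(\kappa,y,\theta)$ define the soliton

$$Q_a(x)=e^{i\theta}\kappa^{d/2}Q(\kappa(x-y)).$$

The sharp Gagliardo–Nirenberg inequality [11, 14] states that

$$H(u)\ge\tfrac12\big(1-(N(u)/N_c)^{2/d}\big)\|\nabla u\|^2 . \tag{3}$$

When $N(u)=N_c$, the zeros of $H$ are exactly the $Q_a$. None of them belongs to $H^1_0(\Omega)$.

We measure the distance between nearby parameters by $|\log(\kappa/\kappa')|+\kappa|y-y'|+|\theta-\theta'|$. This is locally comparable to $\|Q_a-Q_{a'}\|$. Let $Z_0=Q$, and let $Z_1,\dots,Z_{d+2}$ be the tangent vectors $iQ$, $\partial_1Q,\dots,\partial_dQ$, $\frac d2Q+x\cdot\nabla Q$. Their rescalings $Z_{l,a}$ are defined in the same way as $Q_a$.

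Since $Q_a$ is a critical point of $H+\kappa^2N$, every $\psi=Q_a+w$ satisfies

$$H(\psi)+\kappa^2\big(N(\psi)-N_c\big)=\tfrac12\|w\|_\kappa^2-\mathcal R_a(w), \tag{4}$$

where $\mathcal R_a(w)=\int[G(Q_a+w)-G(Q_a)-DG(Q_a)w]$. The functional $\mathcal R_a$ is convex, and

$$0\le\mathcal R_a(w)\le C\int\big(|Q_a|^{p-2}|w|^2+|w|^p\big). \tag{5}$$

## 3. Earlier Ensembles for NLS

Ellis, Jordan, Otto and Turkington [2] proved a large deviation principle, with concentration on ground states, for an ensemble that is canonical in energy and microcanonical in particle number. Packer, Seong and Sosoe [3] treat a related low-temperature ensemble. Chatterjee [4] proved concentration on the ground state for thickened microcanonical shells on a lattice torus, for subcritical powers, in an iterated infinite-volume and continuum limit. Theorem 1 is the counterpart of these results for the exact ensemble of [1], and it serves here as a baseline. Forlano, Höfer and Tolomeo [5] found a condensation transition for subcritical Gibbs measures in large volume.

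At the critical power, the closest work concerns the Gibbs measures of Lebowitz, Rose and Speer [6] at fixed temperature. Oh, Sosoe and Tolomeo [7] proved normalizability on the circle at the critical mass. We take from them the idea of integrating separately along and across the family of solitons. Greco, Li, Liang, Oh and Wang [8] found the rate at which the truncated partition function diverges for a fixed larger mass.

Zhang, Zhao and Zong [9] showed that on the circle a soliton of width $1/\kappa$ has a free energy cost proportional to $\kappa$, and they found the constant. The case $d=1$ of (11) below is the same effect. In their setting narrow solitons are rare events, obtained by conditioning or tilting, and the center is uniformly distributed. Here the soliton is the typical state, and the ensemble fixes both its width and its position.

The attraction of a spike to the point farthest from the boundary is known for least-energy solutions of elliptic equations from the work of Ni and Wei [10]. To our knowledge, the statistical width law and the threshold (2) are new.

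## 4. Discretization and the Microcanonical Ensemble

Let $\lambda_k$ and $e_k$ be the Dirichlet eigenvalues and real orthonormal eigenfunctions of $-\Delta$. Let $X_n$ be the complex span of $e_1,\dots,e_n$, let $P_n$ be the $L^2$ projection onto it, and put $K=\sqrt{\lambda_n}$. Weyl's law and domination by the free heat kernel give

$$\lambda_k\asymp k^{2/d},\qquad \sum_{k\le j}e_k(x)^2\le Cj . \tag{6}$$

In particular, $\|u\|_{L^\infty}\le C\lambda_j^{d/4}\|u\|$ on $X_j$. Limits are taken as $n\to\infty$ with $E$ fixed and $N^0$ tending to a positive limit. The positive constants $c,C$ do not depend on $n$.

On the sphere $S=\{\psi\in X_n:N(\psi)=N^0\}$ define

$$\sigma=\delta(N-N^0)\,d\psi,\qquad \mu=\delta(H-E)\,\sigma,\qquad W=\mu(S).$$

Precisely, $\mu$ is the coarea measure on the regular part of the level set $\{H=E\}$. The microcanonical ensemble is $\mathbb P=\mu/W$. By Liouville's theorem it is invariant under the Galerkin truncation of (1).

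The first lemma removes the delta function in the energy while losing only constant factors. This precision is needed because, when $d=1$, the competing states have weights that differ only by small powers of $n$. Put $\Sigma=\{\psi\in S:H(\psi)\le E+1\}$.

**Lemma 1.** *Let $f$ be subcritical or critical, and suppose that*

$$\inf_SH\ge-C,\qquad \sup_\Sigma\|\nabla\psi\|=o(K). \tag{7}$$

*Let $\beta$ be a fixed positive multiple of $n$. Then, for large $n$ and every Borel set $A\subset S\cap\{H=E\}$,*

$$W\ge cn\,\sigma\{H\le E\},\qquad \mu(A)\le C\sqrt n\int_{A^+}e^{\beta(E-H)}\,d\sigma . \tag{8}$$

*Here $A^+$ is the set of $\psi\in S$ with $|H(\psi)-E|<Cn^{-1/2}$ and $\|\psi-\psi'\|_K<Cn^{-1/2}$ for some $\psi'\in A$. In particular, $W$ is finite.*

**Proof.** Split $X_n=X'\oplus X''$ orthogonally, with $X'=X_{\lfloor n/2\rfloor}$. The real dimensions $m'$ of $X'$ and $m$ of $X''$ are comparable to $n$, and $K\|u\|\le C\|\nabla u\|$ on $X''$. Write

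$$\psi=t\omega+h,\qquad h\in X'',\quad \omega\in X',\quad\|\omega\|=1,\quad t=(2N^0-\|h\|^2)^{1/2}.$$

Then $\sigma=t^{m'-2}\,d\omega\,dh$.

Choose $\gamma\to0$ so that $\|\nabla\psi\|\le\gamma K$ on $\Sigma$. On $\Sigma$ we then have $\|h\|\le C_1\gamma$ and $\|\nabla\omega\|\le C\gamma K$. Fix an $\omega$ that occurs in $\Sigma$, and let $h$ range over the ball $\|h\|\le2C_1\gamma$. There $\|\nabla\psi\|\le C\gamma K$. Splitting $\psi$ at the wavenumber $\sqrt\gamma K$ and using (6) gives $\|\psi\|_{L^\infty}=o(K^{d/2})$. Hence $|D^2G(\psi)|=o(K^2)$ and $|DG(\psi)|\le o(K^2)|\psi|$.

The second derivative of $h\mapsto H(t\omega+h)$ in a direction $u\in X''$ is

$$\|\nabla u\|^2-\|u\|^2\|\nabla\omega\|^2-\int D^2G(\psi)[t'\omega+u,\,t'\omega+u]-t''\!\int DG(\psi)\omega .$$

Since $|t'|\le C\|u\|$ and $|t''|\le C\|u\|^2$, this equals $(1+o(1))\|\nabla u\|^2$. The function is therefore uniformly convex on the ball, and it has an interior minimizer $h_0(\omega)$. The graph of $h_0$ is $C^1$ and has codimension $m\ge2$, so it carries no $\mu$-mass.

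Use polar coordinates $h=h_0+ru$ with $\|\nabla u\|=1$, and let $\varphi(r)$ be the energy along a ray. Then $\frac12\le\varphi''\le2$ and $r/2\le\varphi'\le2r$. By (7), $r\le C$ on $\Sigma$. The density of $\sigma$ along the ray is $J=r^{m-1}t^{m'-2}$, and the first two derivatives of $\log t^{m'-2}$ are $o(n)$. If $\varphi(r_E)=E$ with $r_E>0$, the ray contributes $J(r_E)/\varphi'(r_E)$ to $\mu$.

Since $(\log J)'\ge cn/r$, we have $\int_0^{r_E}J\,dr\le Cr_EJ(r_E)/n$. This proves the first inequality in (8).

For the second, put $\ell=\log J-\beta\varphi$ and $\tau=n^{-1/2}$. There is a constant $r_0>0$ such that $\ell'\ge cn/r$ for $r\le r_0$. We distinguish two cases.

- If $r_E\le r_0/2$, then on $[r_E+\tau,r_E+2\tau]$ we have $e^{\ell}\ge e^{\ell(r_E)}(1+\tau/r_E)^{cn}\ge e^{\ell(r_E)}/r_E$.
- If $r_E>r_0/2$, then $\ell''\ge-Cn$ near $r_E$. So $\ell\ge\ell(r_E)-C$ on one of the two intervals of length $\tau$ adjacent to $r_E$.

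In either case

$$\frac{J(r_E)}{\varphi'(r_E)}\le \frac C\tau\int_{|r-r_E|\le2\tau}e^{\beta(E-\varphi)}J\,dr .$$

Along the ray, $\|d\psi/dr\|_K\le C$ and $\varphi'\le C$. Integrating over the rays completes the proof. ∎

## 5. Equilibrium States below the Threshold

For $I\subset\{1,\dots,n\}$ and $v=\sum v_ke_k$, let

$$\mathcal K_I(v)=\frac12\sum_{k\in I}\lambda_k|v_k|^2$$

be the kinetic energy in the modes $I$. The volume of the ellipsoid $\{v\in X_n:\frac12\|\nabla v\|^2\le e\}$ is

$$V(e)=\frac{(2\pi e)^n}{n!\,\lambda_1\cdots\lambda_n}.$$

**Lemma 2.** *Assume (7). Let the sets $A_n\subset S\cap\{H=E\}$ be uniformly bounded in $H^1$. Let $H_\infty<E$, and suppose that $H(\phi)\ge H_\infty$ for every weak limit point $\phi$ of a sequence $\psi_n\in A_n$. Then $\mu(A_n)\le e^{o(n)}V(E-H_\infty)$.*

**Proof.** By (8), $\mu(A_n)\le e^{o(n)}\sigma(A_n^+)$. The potential energy is uniformly $L^2$-continuous on bounded subsets of $H^1_0$. Hence, uniformly on such sets,

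$$H(\psi)=H(P_j\psi)+\tfrac12\|\nabla(1-P_j)\psi\|^2+o(1)\qquad(j\to\infty). \tag{9}$$

Let $\eta>0$. For a sufficiently large fixed $j$ and all large $n$, we have $H(P_j\psi)\ge H_\infty-\eta/2$ on $A_n^+$. Otherwise a diagonal sequence would, by weak lower semicontinuity, have a limit point with $H<H_\infty$.

Thus $v=(1-P_j)\psi$ satisfies $\frac12\|\nabla v\|^2\le E-H_\infty+\eta$. In the coordinates $\psi=t\omega+v$, with $\omega$ a unit vector in $X_j$, we have $\sigma=t^{2j-2}\,d\omega\,dv$. Therefore $\sigma(A_n^+)\le C_jn^jV(E-H_\infty+\eta)$. Since $\eta$ is arbitrary, the lemma follows. ∎

Now fix $N^0>0$, and suppose that $f$ is subcritical, or that $f$ is critical and $N^0<N_c$. The Gagliardo–Nirenberg inequality makes $H$ coercive on $\{\phi\in H_0^1:N(\phi)=N^0\}$. So $H$ has a minimum $H^*$ there, the set $\mathcal G$ of ground states is compact in $H^1_0$, and (7) holds.

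**Theorem 1.** *Let $E>H^*$ and $\eta>0$. There is $c>0$ such that the following holds for large $n$ and every $I$. With $\mathbb P$-probability at least $1-e^{-cn}$, some $\phi\in\mathcal G$ satisfies*

$$\|\psi-\phi\|\le\eta,\qquad\Big|\mathcal K_I(\psi-\phi)-(E-H^*)\frac{|I|}n\Big|\le\eta .$$

**Proof.** Fix $\phi\in\mathcal G$ and a small $\eta'>0$. Take $j$ large, and let $\omega$ range over a small neighborhood of $P_j\phi/\|P_j\phi\|$ in the unit sphere of $X_j$. By (9), every $t\omega+v\in S$ with $v\perp X_j$ and $\frac12\|\nabla v\|^2\le E-H^*-\eta'$ has energy at most $E$. Lemma 1 then gives

$$W\ge e^{-o(n)}V(E-H^*).$$

By compactness, $H$ exceeds $H^*$ by a fixed amount on fields of particle number $N^0$ that lie at a fixed positive $L^2$ distance from $\mathcal G$. Lemma 2 shows that such fields have probability at most $e^{-cn}$.

For equipartition, repeat the proof of Lemma 2 with $H_\infty=H^*$. The field $v=(1-P_j)\psi$ lies in an ellipsoid of energy $e=E-H^*+\eta'$. Under the uniform law on this ellipsoid, $\mathcal K_I(v)/e$ has a beta distribution. So $\mathcal K_I(v)$ deviates from $e|I|/n$ by more than $\eta/4$ on a fraction at most $e^{-c_\eta n}$ of the volume, uniformly in $I$. For $\eta'$ small, this gain outweighs the ratio $V(e)/V(E-H^*)$.

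Finally, $\psi-\phi-v=P_j(\psi-\phi)-(1-P_j)\phi$. This is as small as we wish in $H^1$, provided $j$ is large and $\psi$ is close enough to $\phi$ in $L^2$. ∎

When the ground state is unique up to phase, Theorem 1 proves the vanishing of fluctuations hypothesis of [1].

## 6. The Free Energy of a Soliton

From now on $f$ is critical, $E>0$, $\beta=n/E$, and

$$N^0=N_c+\varepsilon,\qquad \varepsilon=\varepsilon_n\to0,\qquad \varepsilon\le C\varepsilon^* .$$

The excess $\varepsilon$ may have either sign, and we write $\varepsilon_\pm=\max(\pm\varepsilon,0)$. Let $q_a$ be the orthogonal projection of $Q_a$ onto $X_n$ for the norm $\|\cdot\|_\kappa$, and let $r_a=Q_a-q_a$. The remainder $r_a$ records the effects of both the boundary and the cutoff.

**Lemma 3.** *For $M$ and $n$ large, every $\psi\in\Sigma$ with $\|\nabla\psi\|\ge M$ has an $L^2$-closest soliton $Q_a$, with parameter $a=a(\psi)$. It satisfies*

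$$y\in\Omega,\qquad \kappa\asymp\|\nabla\psi\|,\qquad \|\psi-Q_a\|_\kappa\le C,\qquad \kappa\le\bar\kappa .$$

*Here $\bar\kappa\sim\pi K/(4\log K)$ if $d=1$, $\bar\kappa=CK/\log K$ if $d=2$, and $K/\log K\le\bar\kappa=o(K)$ if $d\ge3$. Moreover, (7) holds.*

**Proof.** Lemma A1(a) provides $a$ and shows that $w=\psi-Q_a$ has $\|w\|_\kappa/\kappa$ small. Minimality gives $\langle w,Z_{l,a}\rangle=0$ for $l\ge1$. The constraint on $N$ gives $\langle w,Q_a\rangle=\varepsilon-\frac12\|w\|^2$. By (4) and Lemma A1(b),

$$c\|w\|_\kappa^2\le H(\psi)+\kappa^2\varepsilon+C\kappa^2\varepsilon^2\le H(\psi)+2\kappa^2\varepsilon_+ . \tag{10}$$

Therefore $\operatorname{dist}_{L^2}(Q_a,X_n)^2\le C(\kappa^{-2}+\varepsilon_+)$, and Lemma A3(a) forces $y\in\Omega$.

We always have $\kappa\le CK$. If $\kappa\ge K/(\log K)^2$, the squared distance is at most $K^{-2+o(1)}$, and Lemma A3(b) gives $\kappa\le\bar\kappa$. Since $\bar\kappa^2\varepsilon_+\to0$, the remaining assertions follow from (10). ∎

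We fix a Borel choice of $a(\psi)$. The weight of a soliton is governed by the functions

$$D(\kappa)=\sum_{k\le n}\log\Big(1+\frac{\kappa^2}{\lambda_k}\Big),\qquad \Phi(\kappa)=D(\kappa)-\beta\varepsilon\kappa^2,\qquad \Psi(\kappa)=D(\kappa)+\beta|\varepsilon|\kappa^2 .$$

Here $\Phi$ is the free energy, and $\Psi$ sets the scale of the errors. When $\kappa\to\infty$ and $\kappa=o(K)$, Weyl's law gives

$$D(\kappa)\sim\begin{cases}|\Omega|\,\kappa,&d=1,\\[2pt] \dfrac{|\Omega|}{2\pi}\,\kappa^2\log(K/\kappa),&d=2,\\[6pt] \dfrac d{d-2}\,\dfrac{n\kappa^2}{K^2},&d\ge3.\end{cases}\tag{11}$$

It also gives $n\sim|\Omega|K/\pi$ for $d=1$ and $n\sim|\Omega|K^2/4\pi$ for $d=2$. Consequently

$$D(\bar\kappa)/\bar\kappa^2\sim\beta\varepsilon^* , \tag{12}$$

which is the origin of (2).

We shall use four elementary facts. The ratio $D(\kappa)/\kappa^2$ is decreasing. We have $\sum_{k\le n}\kappa^2/(\lambda_k+\kappa^2)\le D(\kappa)$. For $1\le\kappa\le K$ we have $D(\kappa)\ge c\kappa$. Finally, $D(\bar\kappa)=o(n)$.

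Put $\mathcal Z=n^{(d+5)/2}V(E)$. The next two lemmas give matching upper and lower bounds with this common prefactor.

**Lemma 4.** *Let $j_0$ be a large constant and let $j_0\le j\le\bar\kappa$. Let $\Gamma$ be a Borel set of parameters with $j\le\kappa\le j+1$ and $y\in\Omega$. Then*

$$\mu\{a(\psi)\in\Gamma\}\le\mathcal Z\exp\Big(-\Phi(j)+C\big(j^{-1/2}+|\varepsilon|\big)\Psi(j)-c\beta\inf_\Gamma\|r_a\|_\kappa^2\Big). \tag{13}$$

*If the event is further restricted by $\big|\mathcal K_I(\psi-q_{a(\psi)})-E|I|/n\big|>\eta$, the bound gains a factor $e^{-c_\eta n}$.*

**Proof.** Let $\rho=1/(j\sqrt n)$, and choose a maximal $\rho$-separated subset of $\Gamma$. It has at most $Cj^{2d+1}n^{(d+2)/2}$ points. Fix one such point $a$. Let $A$ be the part of the event on which $a(\psi)$ is within $C\rho$ of $a$, and write $D=D(\kappa)$.

*Step 1: removing the constraints.* Apply (8), and then thicken $A^+$ radially to

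$$\tilde A=\{(1+s)\psi:\psi\in A^+,\ |s|\le\rho\}.$$

The radial volume element is a constant times $(1+s)^{2n-1}ds\,d\sigma$. Since $G$ is convex, the function

$$s\mapsto(2n-1)\log(1+s)-\beta(H+\kappa^2N)((1+s)\psi)$$

has second derivative at least $-Cn\kappa^2$. On one of the intervals $[0,\rho]$ and $[-\rho,0]$, it therefore stays above its value at $0$ minus a constant. With (4), this gives

$$\mu(A)\le C\sqrt n\,\rho^{-1}e^{n+\beta\varepsilon\kappa^2}\int_{\tilde A}\exp\big(-\tfrac\beta2\|w\|_\kappa^2+\beta\mathcal R_a(w)\big)\,d\psi,\qquad w=\psi-Q_a .$$

Put $v=\psi-q_a\in X_n$, so that $\|w\|_\kappa^2=\|v\|_\kappa^2+\|r_a\|_\kappa^2$. Let $\nu$ be the Gaussian probability measure on $X_n$ with density proportional to $e^{-\beta\|v\|_\kappa^2/2}$. By Stirling's formula, $e^n$ times its normalizing constant is comparable to $\sqrt n\,V(E)e^{-D}$. Hence

$$\mu(A)\le Cjn^{3/2}V(E)\,e^{-\Phi(\kappa)-\frac\beta2\|r_a\|_\kappa^2}\int_{\tilde A-q_a}e^{\beta\mathcal R_a(w)}\,d\nu(v). \tag{14}$$

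On $\tilde A$, the bound of Lemma 3, the orthogonality conditions and the constraint on $N$ give

$$\|w\|_\kappa\le C,\qquad |\langle w,Z_{l,a}\rangle|\le C(\rho+|\varepsilon|+\|w\|^2)\quad(0\le l\le d+2). \tag{15}$$

*Step 2: typical Gaussian fields.* Summation by parts in (6) shows that, for $g$ with law $\nu$,

$$\mathbb E|g(x)|^2=\frac2\beta\sum_{k\le n}\frac{e_k(x)^2}{\lambda_k+\kappa^2}\le\frac{CD}{\beta\kappa^2}\le C .$$

Also $\int|Q_a|^{p-2}=C\kappa^{2-d}$. By Markov's inequality, the closed set $\mathcal A$ of all $g$ satisfying

$$\|g\|_\kappa\le C,\qquad \beta\kappa^2\|g\|^2\le CD,\qquad \beta\kappa^2\sum_l\langle g,Z_{l,a}\rangle^2\le C,\qquad \beta\int\big(|Q_a|^{p-2}|g|^2+|g|^p\big)\le\frac{CD}\kappa$$

has $\nu(\mathcal A)\ge\frac12$ when $C$ is large.

Let $t(v)=\sqrt\beta\,\min_{g\in\mathcal A}\|v-g\|_\kappa$. The Gaussian isoperimetric inequality [16] gives $\nu\{t>s\}\le e^{-s^2/2}$ for $s\ge0$.

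*Step 3: the nonlinear term.* For $v\in\tilde A-q_a$, take a minimizing $g$ and put $h=w-g=(v-g)-r_a$. Then

$$\beta\|h\|_\kappa^2=t^2+\beta\|r_a\|_\kappa^2,\qquad \|h\|_\kappa\le C .$$

By convexity, for a small fixed $s>0$,

$$\mathcal R_a(w)\le(1-s)\,\mathcal R_a\big(h/(1-s)\big)+s\,\mathcal R_a(g/s).$$

Since $\kappa\ge j_0$, Lemma A1(b) applies to the first term. We bound the second by (5). The result is

$$\beta\mathcal R_a(w)\le(\tfrac12-c)\beta\|h\|_\kappa^2+C\beta\kappa^2\sum_l\langle h,Z_{l,a}\rangle^2+CD/\kappa .$$

By (15) and the definition of $\mathcal A$, the middle term is at most $C(1+\beta\kappa^2\varepsilon^2+\beta\kappa^2\|w\|^4)$. Furthermore,

$$\beta\kappa^2\|w\|^4\le C\beta\|w\|^2\le C\kappa^{-2}\big(\beta\|h\|_\kappa^2+D\big).$$

For $j_0$ large we conclude, with a smaller $c$, that

$$\beta\mathcal R_a(w)\le(\tfrac12-c)\big(t^2+\beta\|r_a\|_\kappa^2\big)+C\big(1+D/\kappa+\beta\kappa^2\varepsilon^2\big).$$

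The integral $\int e^{(1/2-c)t^2}d\nu$ is bounded. We insert this estimate in (14) and sum over the separated set. Since $|\Phi(\kappa)-\Phi(j)|\le C\Psi(j)/j$ and $\log j\le Cj^{-1/2}\Psi(j)$, we obtain (13).

*Step 4: equipartition.* If $a'$ is within $C\rho$ of $a$, then $\|Q_a-Q_{a'}\|_\kappa=O(n^{-1/2})$, and the inner products defining $q_a$ and $q_{a'}$ differ by a relative amount $O(\rho)$. Thus $\|q_a-q_{a'}\|_\kappa=O(n^{-1/2})$. For the restricted event, it follows that $\tilde A-q_a$ lies in

$$B=\big\{v:\big|\mathcal K_I(v)-E|I|/n\big|>\eta/2\big\}.$$

Under $\nu$, the variable $\mathcal K_I(v)$ is a sum of independent exponential variables with means at most $1/\beta$. Its mean is $E|I|/n+O(D/n)$. Hence $\nu(B)\le e^{-c_\eta n}$. Hölder's inequality gives $\int_Be^{(1/2-c)t^2}d\nu\le C\nu(B)^{c'}$, which supplies the extra factor. ∎

**Lemma 5.** *Suppose that $\kappa_1\to\infty$, $\kappa_1=o(K)$ and $\kappa_1^2\varepsilon\to0$. Let $y_0\in\Omega$, and suppose that $\beta\|r_a\|_\kappa^2=o(\Psi(\kappa_1))$ uniformly for $|\kappa-\kappa_1|\le1$ and $|y-y_0|\le\kappa_1^{-2}$. Then*

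$$W\ge\mathcal Z\exp\big(-\Phi(\kappa_1)-o(\Psi(\kappa_1))\big).$$

**Proof.** Write $\Psi=\Psi(\kappa_1)$ and $\rho=1/(\kappa_1\sqrt n)$. Note that $\Psi\to\infty$ and $\Psi=o(n)$. Fix $a$ in the stated range. Let $Y$ be the real hyperplane in $X_n$ that is orthogonal to $q_a$ for the norm $\|\cdot\|_\kappa$. Consider the ball

$$\{v\in Y:\tfrac12\|v\|_\kappa^2\le e\},\qquad e=E+\kappa^2\varepsilon-\eta_n,$$

where $\eta_n=o(\Psi/\beta)$ is chosen below.

The uniform law on this ball has covariance at most $C/n$ times the identity in $\|\cdot\|_\kappa$-orthonormal coordinates. By Markov's inequality, at least half of its volume satisfies

$$\|v\|^2\le C\rho^2D(\kappa),\qquad |\langle v,q_a\rangle|\le C\rho .$$

For each such $v$ there is an $s$ for which $\psi=(1+s)q_a+v$ lies in $S$, and

$$|s|\le C\big(|\varepsilon|+\|r_a\|+\rho+\rho^2D(\kappa)\big).$$

In particular, $\beta\kappa^2s^2=o(\Psi)$. By (4) and $\mathcal R_a\ge0$,

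$$H(\psi)\le-\kappa^2\varepsilon+\tfrac12\big(\|v\|_\kappa^2+s^2\|q_a\|_\kappa^2+\|r_a\|_\kappa^2\big).$$

We can therefore choose $\eta_n=o(\Psi/\beta)$ so that $H(\psi)\le E$ for all these fields.

In the coordinates $(s,v)$, the measure $\sigma$ has density

$$\frac{\|q_a\|_\kappa}{|\partial_sN|}\prod_{k\le n}(\lambda_k+\kappa^2)^{-1}$$

with respect to Euclidean volume on $(Y,\|\cdot\|_\kappa)$. The first factor is at least $c$. A ball of radius $\sqrt{2e}$ in dimension $2n-1$ has at least $c\sqrt n$ times the volume of the ball of that radius in dimension $2n$. So the fields just constructed have $\sigma$-measure at least

$$c\sqrt n\,V(e)\,e^{-D(\kappa)}=\sqrt n\,V(E)\exp\big(-\Phi(\kappa_1)-o(\Psi)\big).$$

All of them lie within $L^2$ distance $C\rho\sqrt\Psi$ of $Q_a$. The allowed parameters contain a box of side comparable to $1/\kappa_1$. Hence we can choose $c(n/\Psi)^{(d+2)/2}$ values of $a$ for which these sets are disjoint. Summing over them and applying (8) proves the lemma, because $\log\Psi=o(\Psi)$. ∎

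## 7. Concentration at the Threshold

We can now identify the statistically preferred state when the ground state is absent or degenerating. Define

$$\delta=\varepsilon_-+K^{-\min(d,2)},\qquad \kappa_*=\frac1{2R}\log\frac1\delta .$$

**Theorem 2.** *Let $f$ be critical, $E>0$ and $N^0=N_c+\varepsilon$, where $\varepsilon\to0$ and $\limsup\varepsilon/\varepsilon^*<1$. With probability tending to one, $\psi$ has a closest soliton $Q_a$. In probability,*

$$\kappa/\kappa_*\to1,\qquad \operatorname{dist}(y,\partial\Omega)\to R .$$

*The radiation $v=\psi-q_a$ satisfies, in probability and for any sequence of index sets $I$,*

$$\|\psi-Q_a-v\|_{H^1}\to0,\qquad\|v\|\to0,\qquad \mathcal K_I(v)-E|I|/n\to0 . \tag{16}$$

**Proof.** By (12) and the monotonicity of $D/\kappa^2$, there is $c_1>0$ such that

$$\Phi\ge c_1\Psi\qquad\text{on }[1,\bar\kappa].$$

Take $M$ so large that the error term in (13) is at most $c_1\Psi(j)/2$ for every $j$ that occurs.

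For $\kappa\asymp\kappa_*$, formula (11) gives

$$c\beta\delta\le\Psi(\kappa)\le\beta\delta^{1+o(1)},\qquad \Phi(\kappa)=(1+o(1))(A_1\kappa+A_2\kappa^2), \tag{17}$$

with coefficients $A_1,A_2\ge0$ that depend on $n$. Explicitly, $(A_1,A_2)$ equals

- $(|\Omega|,\ \beta\varepsilon_-)$ for $d=1$;
- $(0,\ \frac{|\Omega|}{2\pi}\log K+\beta\varepsilon_-)$ for $d=2$;
- $(0,\ \beta(\varepsilon^*-\varepsilon))$ for $d\ge3$.

Fix a small $\eta>0$, put $\kappa_1=(1+\eta)\kappa_*$, and choose $y_0$ with $b(y_0)=R$. For the parameters considered in Lemma 5, Lemma A4(a) gives $\|r_a\|_\kappa^2\le C(\delta^{1+\eta/2}+K^{-3})=o(\delta)$. Hence

$$W\ge\mathcal Z\exp\big(-\Phi(\kappa_1)-o(\Psi(\kappa_1))\big)\ge e^{-o(n)}V(E). \tag{18}$$

We now exclude three kinds of fields.

*Fields with $\|\nabla\psi\|\le M$.* Their weak limit points lie in a bounded subset of $H^1_0(\Omega)$ and have particle number $N_c$. The minimum of $H$ over such functions is attained, and it is positive because no $Q_a$ belongs to $H^1_0(\Omega)$. By Lemma 2 and (18), these fields have probability at most $e^{-cn}$.

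*Solitons that are too narrow.* Let $j\ge(1+2\eta)\kappa_*-1$, and let $B$ be a large constant. If $j\le B\kappa_*$, then (17) gives $\Phi(j)\ge(1+\eta/2)\Phi(\kappa_1)$. If $j>B\kappa_*$, then $\Phi(j)\ge c_1\Psi(B\kappa_*)\ge2\Phi(\kappa_1)$. In both cases $\Phi(j)-\Phi(\kappa_1)\ge c_\eta\Psi(j)$. By (13) and (18),

$$\mathbb P\{\kappa\ge(1+2\eta)\kappa_*\}\le\sum_{j\ge\kappa_*}e^{-c_\eta' j}\to0 .$$

*Solitons that feel the boundary.* Suppose that $\kappa\le(1+2\eta)\kappa_*$ and $\kappa\,b(y)\le(1-\eta)R\kappa_*$. Lemma A3(a) gives $\|r_a\|_\kappa^2\ge c\,\delta^{1-\eta/2}$. By (13), (17) and (18), this event has probability at most

$$C\kappa_*\exp\big(C\Psi(\kappa_1)-c\beta\delta^{1-\eta/2}\big).$$

This tends to zero, since $\kappa_*\le C\Psi(\kappa_1)$ and $\Psi(\kappa_1)=o(\beta\delta^{1-\eta/2})$.

Thus, with probability tending to one,

$$\kappa\le(1+2\eta)\kappa_*\qquad\text{and}\qquad\kappa\,b(y)\ge(1-\eta)R\kappa_* .$$

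Since $b\le R$ and $\eta$ is arbitrary, the assertions about $\kappa$ and $y$ follow.

It remains to prove (16). The first two terms in the exponent of (13) sum to at most $o(n)$, uniformly in $j\le\bar\kappa$, and $W\ge e^{-o(n)}V(E)$. So the event $\|r_a\|_\kappa>\eta$ has exponentially small probability. By the last assertion of Lemma 4, so does a deviation of $\mathcal K_I(v)$ by more than $\eta$. Finally, $\psi-Q_a-v=-r_a$ and $\|v\|\le C/\kappa$. ∎

For the quintic equation on $(0,L)$ at $N^0=N_c$, the soliton therefore sits at $L/2$ and has width asymptotic to $L/\log K$.

The mean-field rule of [1], which takes the coherent structure to be a minimizer of $H$ on $S$, gives the wrong width here. To see this, let $\varepsilon=0$ and test $H$ with a multiple of $q_a$, where $\kappa=\sqrt K$ and $y=y_0$. By (4) and Lemma A4(a), $\min_SH=O(K^{-A})$ for every $A$. The minimizers cannot remain bounded in $H^1$, and by (10) and Lemma A3(a) they satisfy $H\ge ce^{-3R\kappa}$. Hence they have $\kappa/\log K\to\infty$. The equilibrium soliton is wider than the energy minimizer by an unbounded factor.

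## 8. The Collapse Transition

Our last result shows that the condition on $\varepsilon$ in Theorem 2 is sharp.

**Theorem 3.** *Let $f$ be critical, $E>0$ and $N^0=N_c+\varepsilon$, where*

$$1<\liminf\varepsilon/\varepsilon^*\le\limsup\varepsilon/\varepsilon^*<\infty .$$

*With probability tending to one, $\psi$ has a closest soliton $Q_a$. The conclusions (16) hold, and:*

- *if $d=1$, then $\kappa\log K/K\to\pi/4$ in probability;*
- *if $d=2$, then $c\le\kappa\log K/K\le C$ with probability tending to one;*
- *if $d\ge3$, then $\log\kappa/\log K\to1$ in probability.*

**Proof.** The upper bounds on $\kappa$ are contained in Lemma 3. Fix a small $\eta>0$ and put

$$\kappa_1=\begin{cases}(1-\eta)\pi K/(4\log K),&d=1,\\ c_0K/\log K,&d=2,\\ K^{1-\eta},&d\ge3,\end{cases}$$

where $c_0$ is the constant of Lemma A4(b). By (11) and the hypothesis on $\varepsilon$,

$$-\Phi(\kappa_1)\asymp\Psi(\kappa_1)\asymp\beta\varepsilon\kappa_1^2 .$$

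Also $\varepsilon\kappa_1^2\to0$, and Lemma A4 gives $\|r_a\|_\kappa^2=o(\varepsilon\kappa_1^2)$ for the parameters considered in Lemma 5. Hence (18) holds with this $\kappa_1$. Fields with $\|\nabla\psi\|\le M$ are excluded as before.

For $j\le(1-\eta)\kappa_1$, the monotonicity of $D/\kappa^2$ gives

$$-\Phi(j)\le(j/\kappa_1)^2\,|\Phi(\kappa_1)|\le(1-\eta)\,|\Phi(\kappa_1)| .$$

The error term in (13) is $o(\Psi(\kappa_1))$ uniformly in these $j$, since $\Psi(j)=o(\Psi(\kappa_1))$ for each fixed $j$. Therefore

$$\mathbb P\{\kappa\le(1-\eta)\kappa_1\}\le\kappa_1e^{-c\eta\Psi(\kappa_1)}\to0 .$$

This gives the lower bounds on $\kappa$. The proof of (16) is unchanged. ∎

The particle numbers $N_c+(1-\eta)\varepsilon^*$ and $N_c+(1+\eta)\varepsilon^*$ thus produce inverse widths of order $\log K$ and $K^{1-o(1)}$, respectively, however small $\eta$ is.

## Appendix

We collect here the deterministic facts about solitons used above.

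**Lemma A1.** *(a) For every $\eta>0$ there is $\eta'>0$ with the following property. If $u\in H^1(\mathbb R^d)$, $|N(u)-N_c|\le\eta'$ and $H(u)\le\eta'\|\nabla u\|^2$, then $\|u-Q_a\|$ attains its minimum over $a$. Every minimizer satisfies $\|u-Q_a\|_\kappa\le\eta\kappa$.*

*(b) There are $c,C,\eta_0>0$ such that, whenever $\|u\|_\kappa\le\eta_0\kappa$,*

$$\mathcal R_a(u)\le(\tfrac12-c)\|u\|_\kappa^2+C\kappa^2\sum_{l=0}^{d+2}\langle u,Z_{l,a}\rangle^2 .$$

**Proof.** These are standard consequences of known results.

(a) By (3), a sequence of such $u$ with $\eta'\to0$ is optimizing for the Gagliardo–Nirenberg inequality. After scaling, translation and a change of phase, it converges to $Q$ in $H^1$ [13, 14]. Since $Q_a$ tends weakly to zero as $a$ leaves compact sets, closest solitons exist, and their parameters converge as well.

(b) By scaling, we may take $a=(1,0,0)$. The Hessian at $0$ of the right side of (4) is given by $L_+=-\Delta+1-(p-1)Q^{p-2}$ on real parts and by $L_-=-\Delta+1-Q^{p-2}$ on imaginary parts. The following facts are proved in [12, 14, 15]:

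- $L_-\ge0$, with kernel spanned by $Q$;
- $L_+\ge0$ on $Q^\perp$, and the kernel of $L_+$ is spanned by the $\partial_lQ$;
- $L_+(\frac d2Q+x\cdot\nabla Q)=-2Q$.

So the Hessian is positive on the orthogonal complement of the $Z_l$. It is $H^1$-coercive there because the potential is relatively compact. Adding a large multiple of $\sum_l\langle u,Z_l\rangle^2$ makes it coercive everywhere. Since $\mathcal R_a$ is $C^2$ on $H^1$, (b) follows. ∎

Let $m(t)$ be the $L^2$ norm of the part of $Q$ with wavenumbers $|\xi|\ge t$.

**Lemma A2.** *We have $m(t)>0$ for all $t$. If $d=2$, then $ce^{-Ct}\le m(t)\le Ce^{-ct}$.*

**Proof.** The first claim holds because $\hat Q$ is real analytic and not identically zero.

Let $d=2$. We first show that $\hat Q\ge0$, by Fourier rearrangement as in [17]. Replacing $\hat Q$ by $|\hat Q|$ preserves $\|Q\|$ and $\|\nabla Q\|$, and does not decrease $\|Q\|_{L^4}$. It therefore produces a soliton $Q_a$ with $\kappa=1$. Since $\hat Q>0$ near the origin, this soliton is $Q$ itself.

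The equation for $Q$ reads

$$(1+|\xi|^2)\hat Q=c\,\hat Q*\hat Q*\hat Q .$$

Take a closed ball $B$ that avoids the origin and on which $\hat Q>0$. Put $m_j=\int_{3^jB}\hat Q$. Then $m_{j+1}\ge c\,9^{-j}m_j^3$, so $\log m_j\ge-C3^j$. The Cauchy–Schwarz inequality gives the lower bound on $m(t)$.

For the upper bound, let $U(s)=\int\min(e^{s|\xi|},\Lambda)\,\hat Q\,d\xi$ with $\Lambda\ge1$. The weight is submultiplicative. Splitting the integral at $|\xi|=t$ gives

$$U(s)\le e\,U(0)+Ct^{-2}U(s)^3\qquad(0\le s\le1/t).$$

For a large fixed $t$, continuity in $s$ yields $U(1/t)\le3U(0)$, uniformly in $\Lambda$. Since $\hat Q$ is bounded, the upper bound follows. ∎

In one dimension there is an explicit formula. Take $\Omega=(0,L)$, $y\in\Omega$ and $\theta=0$. Let $\tilde Q\in H^1_0(\Omega)$ be the restriction to $\Omega$ of

$$\sum_{l\in\mathbb Z}\big[Q_a(x+2lL)-Q_a(-x+2lL)\big].$$

With $\xi_k=k\pi/L$, we have

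$$\|\tilde Q-Q_a\|_\kappa\le C\kappa e^{-\kappa b(y)},\qquad \tilde Q_k=\sqrt{\frac2{L\kappa}}\;\hat Q(\xi_k/\kappa)\sin(\xi_ky). \tag{19}$$

Since $Q=3^{1/4}\operatorname{sech}^{1/2}(2x)$,

$$\hat Q(\xi)=c\,\big|\Gamma(\tfrac14+\tfrac{i\xi}4)\big|^2\asymp(1+|\xi|)^{-1/2}e^{-\pi|\xi|/4}. \tag{20}$$

Put $\vartheta_a=\operatorname{dist}_{L^2}(Q_a,X_n)$, so that $\|r_a\|_\kappa\ge\kappa\vartheta_a$.

**Lemma A3.** *(a) For $\kappa\ge1$ and $\eta>0$, we have $\vartheta_a^2\ge c_\eta e^{-(2+\eta)\kappa b(y)}$.*

*(b) Suppose that $1\le\kappa\le CK$ and $\vartheta_a^2\le K^{-2+o(1)}$ along a sequence. Then $T=K/\kappa\to\infty$. If $d=2$, then $T\ge c\log K$. If $d=1$, then $T\ge(4/\pi-o(1))\log K$.*

**Proof.** (a) Let $z$ be a point of $\mathbb R^d\setminus\Omega$ nearest to $y$. Since $\Omega$ is Lipschitz, $|B(z,1/\kappa)\setminus\Omega|\ge c\kappa^{-d}$. Integrating $|Q_a|^2$ over this set gives the bound.

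(b) Write $b=b(y)$. By (a), $\kappa b\ge c\log K$. For an integer $j\ge1$ consider

$$A=(1-e^{\Delta/K^2})^j,\qquad A_\Omega=(1-e^{\Delta_\Omega/K^2})^j,$$

where the Dirichlet heat semigroup is extended by zero outside $\Omega$. Then $\|A_\Omega\|\le1$, and

$$\|A_\Omega P_nQ_a\|\le(1-e^{-1})^j\|Q\|,\qquad\|AQ_a\|\ge(1-e^{-4})^jm(2T).$$

The part of $Q_a$ outside $B(y,b/2)$ has norm at most $Ce^{-\kappa b/4}$. Brownian motion started in that ball leaves $\Omega$ before time $t$ with probability at most $Ce^{-cb^2/t}$. The Schur test therefore gives

$$\|(e^{t\Delta}-e^{t\Delta_\Omega})Q_a\|\le C\big(e^{-\kappa b/4}+e^{-cb^2/t}\big).$$

Expanding $A$ and $A_\Omega$ by the binomial theorem, we obtain

$$(1-e^{-4})^jm(2T)\le(1-e^{-1})^j\|Q\|+\vartheta_a+C2^j\big(e^{-\kappa b/4}+e^{-c(T\kappa b)^2/j}\big). \tag{21}$$

If $T$ were bounded along a subsequence, we could fix a large $j$ and let $n\to\infty$ in (21), contradicting $m>0$. So $T\to\infty$.

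If $d=2$, take $j=\lceil C'T\rceil$. For $C'$ large, Lemma A2 shows that the first term on the right of (21) is at most half of the left side. It follows that $e^{-C''T}\le K^{-c}$, and so $T\ge c\log K$.

If $d=1$, then $\vartheta_a\ge ce^{-\kappa b}$, so (19) gives $\|(1-P_n)\tilde Q\|\le C\vartheta_a$. Since $\kappa b\to\infty$, the average of $\sin^2(\xi_ky)$ over $K<\xi_k\le K+\kappa$ tends to $\frac12$. By (19) and (20),

$$\vartheta_a^2\ge cT^{-1}e^{-\pi T/2},$$

and the last claim follows. ∎

**Lemma A4.** *Let $b(y_0)=R$, $y\to y_0$ and $\kappa\to\infty$, and let $\eta>0$ be small. Then, for large $n$:*

*(a) If $\kappa\le2K^{1-\eta}$, then $\|r_a\|_\kappa\le C_{\eta,A}\big(e^{-(R-\eta)\kappa}+K^{-A}\big)$ for every $A$.*

*(b) If $d=2$ and $\kappa\sim c_0K/\log K$ with $c_0$ sufficiently small, then $\|r_a\|_\kappa\le K^{-1}$.*

*(c) If $d=1$ and $\kappa\sim(1-\eta)\pi K/(4\log K)$, then $\|r_a\|_\kappa\le K^{-\eta/2}$.*

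**Proof.** For $u\in C_c^\infty(\Omega)$ and $\kappa\le K$,

$$\|(1-P_n)u\|_\kappa\le2K^{1-2j}\|\Delta^ju\| . \tag{22}$$

Choose $\chi\in C_c^\infty(\Omega)$ equal to one on $B(y_0,R-\eta/2)$, with $|\hat\chi(\xi)|\le Ce^{-|\xi|^{1/2}}$. Then $\|(1-\chi)Q_a\|_\kappa\le Ce^{-(R-\eta)\kappa}$.

(a) Apply (22) to $u=\chi Q_a$ with $j$ large and fixed, using $\|\Delta^ju\|\le C_j\kappa^{2j}$.

(b) Let $Q^\flat$ be the part of $Q_a$ with $|\xi|\le K/4$. By Lemma A2, $\|Q_a-Q^\flat\|_\kappa\le K^{-2}$ when $c_0$ is small. For $j=\lceil2\log K\rceil$,

$$\|\Delta^j(\chi Q^\flat)\|\le C\int(K/4+|\xi|)^{2j}|\hat\chi(\xi)|\,d\xi\le C(K/2)^{2j}.$$

So (22) gives $\|(1-P_n)(\chi Q^\flat)\|_\kappa\le CK4^{-j}=o(K^{-1})$.

(c) By (19) and (20),

$$\|r_a\|_\kappa^2\le\|Q_a-P_n\tilde Q\|_\kappa^2\le C\kappa^2e^{-2\kappa b(y)}+CK^2e^{-\pi K/(2\kappa)}\le K^{-2\eta+o(1)} .$$

This completes the proof. ∎
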